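\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.90cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title[Poincar\'e inequality and sharp topological rigidity]{The topological content of a weighted Poincar\'e inequality and sharp rigidity of translators and self-expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Impera and Rimoldi proved that a complete weighted manifold with $\Ric_f\geq-\rho/\delta$, where $\delta>1$ and $\rho$ is a Poincar\'e weight which is not integrable on any end, has one end and no non-separating closed hypersurface. We show that every connected covering of such a manifold has one end, and that this property characterizes the manifolds of finite topological type and dimension $m\neq4$ which carry such a structure. At $\delta=1$ the only exceptions are Riemannian products and their quotients by an involution, while for $\delta<1$ every open manifold occurs. A first order version of the theorem gives the same topological conclusion for complete translators with $\|A\|\leq1$ and for complete, possibly non-proper, self-expanders with $\Scal\geq-2(m-1)$. Both constants are optimal.
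\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main definitions}
Manifolds are smooth, connected and of dimension $m\geq2$, and have no boundary unless we say so. A weighted manifold is a triple $M_f=(M,g,\mu)$ with $d\mu=e^{-f}d\vol$ and $f\in C^\infty(M)$. We write
\[
\dv_fZ=\dv Z-\langle\nabla f,Z\rangle,\qquad \Delta_f=\dv_f\nabla,\qquad \Ric_f=\Ric+\Hess f .
\]
An \emph{end} is an unbounded component of the complement of a smooth compact domain. An end $E$ is \emph{non-$f$-parabolic} if for one, hence for every, non-empty open set $B\Subset E$ there is a constant $C$ with
\begin{equation}\label{nonpar}
\int_B\varphi^2d\mu\leq C\int_E|\nabla\varphi|^2d\mu\qquad\forall\varphi\in\Lip_c(M).
\end{equation}
By the local Poincar\'e inequality, \eqref{nonpar} fails exactly when there are $\varphi_j\in\Lip_c(M)$ with $\varphi_j\to1$ in $L^2_{\rm loc}(\overline E)$ and $\int_E|\nabla\varphi_j|^2d\mu\to0$.

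Let $x:\Sigma^m\to\R^{m+1}$ be a complete two-sided immersed hypersurface, with unit normal $\nu$, second fundamental form $A$, principal curvatures $k_1,\dots,k_m$ and mean curvature vector $H\nu$, where $H=\sum k_i$. It is a \emph{translator} if $H=\langle\nu,\bar E_{m+1}\rangle$, with $\bar E_{m+1}$ the last coordinate vector, and a \emph{self-expander} if $H=\langle x,\nu\rangle$. These are the critical points of the weighted area for $f=-x_{m+1}$ and $f=-|x|^2/2$ respectively, and they are never compact. A translator is \emph{$f$-stable} if $\int\|A\|^2\varphi^2d\mu\leq\int|\nabla\varphi|^2d\mu$ for all $\varphi\in C_c^\infty(\Sigma)$.

\subsection{An abstract structure theorem and its converse}
Given $\delta>0$, we say that a complete non-compact weighted manifold satisfies $(\mathrm H_\delta)$ if there is a smooth function $\rho>0$ such that
\begin{gather}
\int_M\rho\varphi^2d\mu\leq\int_M|\nabla\varphi|^2d\mu\qquad\forall\varphi\in C^\infty_c(M),\label{poinc}\\
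\int_E\rho\,d\mu=+\infty\quad\text{for every end }E,\label{nonint}
\end{gather}
and $\Ric_f\geq-(\rho/\delta)g$. Building on work of Li and Wang \cite{LW}, Impera and Rimoldi proved in \cite[Theorem 1.1]{IR} that if $(\mathrm H_\delta)$ holds for some $\delta>1$, then $M$ has one end and every codimension one cycle disconnects it. Spectral splitting theorems have since been found for constant $f$ in \cite{APX,CMMR}, and for bounded $f$ in \cite{Y,Wu}. They need no assumption on the ends, but they allow a smaller range of $\delta$ in high dimension, and they do not apply to the unbounded weights of translators and self-expanders.

Our first aim is to find out exactly how much topology is contained in $(\mathrm H_\delta)$. We call an open manifold $M$ \emph{totally one-ended} if every connected covering of $M$, including $M$ itself, has exactly one end. This implies both conclusions of \cite{IR} and is strictly stronger. For example, the lens space $L(3,1)$ minus a point satisfies those conclusions, but its universal covering has three ends. A totally one-ended surface is a plane, and a totally one-ended $3$-manifold is aspherical; see Lemma \ref{top}.

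\begin{theorem}\label{MainA}
Let $M_f$ be complete and non-compact. Let $a$ be a locally Lipschitz function, of any sign, such that
\begin{equation}\label{spec}
\Ric_f\geq-ag,\qquad Q(\varphi):=\int_M\left(|\nabla\varphi|^2-a\varphi^2\right)d\mu\geq0\quad\forall\varphi\in C_c^\infty(M).
\end{equation}
\begin{enumerate}
\item If $M$ has two non-$f$-parabolic ends with respect to some compact domain, then $M$ is a Riemannian product $\R\times N$ with $N$ compact, and
\[
f(t,y)=f_1(t)+f_2(y),\qquad a=-\Ric_f(\partial_t,\partial_t)=-f_1'',\qquad\int_\R e^{f_1}dt<\infty .
\]
\item If all ends are non-$f$-parabolic, then either $M$ is totally one-ended, or $M_f$ or a double covering of it is a product as in {\rm(1)}.
\item The alternative in {\rm(2)} holds under $(\mathrm H_1)$. If $(\mathrm H_\delta)$ holds for some $\delta>1$, then $M$ is totally one-ended.
\end{enumerate}
\end{theorem}

The exception does occur: $\R\times S^{m-1}$ with $f=-t^2/2$ satisfies $(\mathrm H_1)$ with $\rho=1$. The next theorem shows that the range $\delta\geq1$ is optimal on every manifold, and that in the situation of (3) below no stronger topological conclusion is possible.

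\begin{theorem}\label{MainB}
Let $M^m$ be an open manifold.
\begin{enumerate}
\item For every $\delta<1$, $M$ carries a metric and a weight satisfying $(\mathrm H_\delta)$.
\item If $M$ has a proper Morse function, bounded below, with all indices at most $m-2$, then the same is true for every $\delta<2$.
\item Let $m\neq4$ and let $M$ be the interior of a compact manifold with boundary $W$. The following are equivalent:
\begin{itemize}
\item[(i)] $M$ carries a metric and a weight satisfying $(\mathrm H_\delta)$ for some $\delta>1$;
\item[(ii)] $M$ is totally one-ended;
\item[(iii)] $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)$ is onto;
\item[(iv)] $W$ has a handle decomposition with all indices at most $m-2$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) of Theorem \ref{MainA} is the equality case of a familiar argument, which combines the harmonic functions of Li and Tam \cite{LT} with Bochner's formula. Closely related splitting results are in \cite{LW,V1,V2,ZZ}. The use of coverings follows Sormani's ``loops to infinity'' \cite{So}; see also \cite{SS}, and \cite{CMMR} for unweighted spectral bounds. The construction behind Theorem \ref{MainB} is modelled on Witten's deformation \cite{Wi}. The handle condition is the one that Lawson and Michelsohn use for positive mean curvature \cite{LM}.
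\end{remark}

\begin{remark}
For $m=4$ we obtain (iv)$\Rightarrow$(i)$\Rightarrow$(ii)$\Rightarrow$(iii), and only the purely topological implication (iii)$\Rightarrow$(iv) is missing. Without the finite type assumption, (ii) does not imply (i); a counterexample is given in the Appendix. We do not know whether (i) always yields a Morse function as in (2).
\end{remark}

For the geometric applications we also need a first order counterpart of Theorem \ref{MainA}. If $f$ is replaced by $f-\lambda\psi$, the function $e^{-\lambda\psi}$ shows that \eqref{spec} holds with $a=\lambda\Delta_f\psi$ whenever
\[
\Ric_f+\lambda\big((\Delta_f\psi)g-\Hess\,\psi\big)\geq0 .
\]
The following result corresponds to $\lambda=+\infty$ and involves no curvature bound.

\begin{theorem}\label{MainC}
Let $M_f$ be a complete weighted manifold all of whose ends have infinite $f$-volume. Let $\psi$ be a smooth function such that the vector field $\nabla\psi$ is complete and
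\[
\inf_M\Delta_f\psi>0,\qquad\Hess\,\psi\leq(\Delta_f\psi)g .
\]
If $M$ has more than one end, then it contains a properly embedded $f$-minimal hypersurface $S$ of finite $f$-area, with unit normal $\xi$, along which
\[
\nabla\psi=0,\qquad\Hess\,\psi=(\Delta_f\psi)\,\xi^\flat\otimes\xi^\flat .
\]
\end{theorem}

Shrinking cycles along a gradient flow is an idea that goes back at least to Lawson and Simons \cite{LS}; see \cite{CMW} for a recent non-compact instance. The point here is that equality is allowed and $\psi$ need not be proper.

\subsection{Sharp topological rigidity for translators and self-expanders}
By \cite[Theorems 1.6 and 1.7]{IR}, one end and the absence of non-separating cycles are known for translators which are $f$-stable or satisfy $\|A\|^2\leq(1+H^2)/4$, and for properly immersed self-expanders with $\Scal\geq-(m-1)$. We double both constants, show that the new ones are the best possible, remove properness, and strengthen the conclusion.

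\begin{theorem}\label{ThmT}
A complete translator $\Sigma^m\to\R^{m+1}$ is totally one-ended in each of the following cases:
\begin{itemize}
\item[(a)] $\Sigma$ is $f$-stable;
\item[(b)] there is a constant $\Lambda\geq0$ such that $Hk_i\leq1+\Lambda(1-H^2)$ on $\Sigma$ for all $i$.
\end{itemize}
Condition {\rm(b)} holds if $\|A\|\leq1$, and in particular if $\|A\|^2\leq(1+H^2)/2$. The constants $1$ and $1/2$ are optimal: for every $\varepsilon>0$ there is a complete translator diffeomorphic to $\R\times S^{m-1}$ with $\|A\|^2\leq H^2+\varepsilon$.
\end{theorem}

\begin{corollary}\label{Cor3}
Every complete $f$-stable translator in $\R^4$ is aspherical. The interior of a compact $3$-manifold $W$ can be immersed in $\R^4$ as a complete $f$-stable translator if and only if $W$ is an orientable handlebody.
\end{corollary}

\begin{theorem}\label{ThmE}
A complete self-expander $\Sigma^m\to\R^{m+1}$, proper or not, is totally one-ended if
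\[
\Scal\geq-2(m-1),
\]
or more generally if $Hk_i<m-1+|x|^2$ on $\Sigma$ for all $i$. For every $\varepsilon>0$ there is a properly embedded self-expander diffeomorphic to $\R\times S^{m-1}$ with $\Scal\geq-2(m-1)-\varepsilon$.
\end{theorem}

\subsection{Structure of the paper}
Theorems \ref{MainA}, \ref{MainB} and \ref{MainC} are proved in Sections \ref{SecA}, \ref{SecB} and \ref{SecC}. Section \ref{SecT} treats translators and Section \ref{SecE} treats self-expanders. The Appendix contains the example of infinite topological type.

\section{Proof of the abstract structure theorem}\label{SecA}

We begin with some elementary topology. Call a smooth compact domain $K\subset M$ \emph{full} if $M\setminus K$ has no relatively compact component. Every compact set lies in a full domain.

\begin{lemma}\label{top}
Let $M$ be an open manifold.
\begin{enumerate}
\item Let $p:\tilde M\to M$ be a connected covering, $\tilde E$ an end with respect to $\tilde K\subset\tilde M$, and $K\supset p(\tilde K)$ a full domain. Then $\tilde E$ contains a component of $p^{-1}(M\setminus K)$.
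\item If $M$ is totally one-ended, then for every full $K$ the set $M\setminus K$ is connected and $\pi_1(M\setminus K)\to\pi_1(M)$ is onto. Conversely, if this holds along an exhaustion by full domains, then $M$ is totally one-ended.
\item If $M$ is totally one-ended, every closed connected embedded hypersurface disconnects it. If $m=2$ then $M\cong\R^2$, and if $m=3$ then $M$ is aspherical.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift a complete metric of $M$. There is $D$ such that every point of $K$ is joined to $M\setminus K$ by a path of length at most $D$. Take a point of $\tilde E$ at distance greater than $D$ from $\tilde K$. Lifting such a path, if necessary, we find a point of $\tilde E\cap p^{-1}(M\setminus K)$. The component of $p^{-1}(M\setminus K)$ through it misses $\tilde K$, so it lies in $\tilde E$.

(2) If $M$ is totally one-ended, $U=M\setminus K$ is connected. In the covering associated with the image of $\pi_1(U)$, one component of the preimage of $U$ is a copy of $U$ and has compact boundary. If the degree exceeds one there is another component, also unbounded, so the covering has at least two ends. Conversely, if $U$ is connected and $\pi_1(U)\to\pi_1(M)$ is onto, then $p^{-1}(U)$ is connected for every connected covering $p$, and (1) applies.

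(3) The mod $2$ intersection number with a non-separating closed hypersurface defines a connected double covering which is trivial outside a compact set, and so has at least two ends. A one-ended surface with no non-separating closed curve is a plane. If $m=3$, the universal covering is simply connected and one-ended, so $H_2(\tilde M;\mathbb Z)\cong H^1_c(\tilde M;\mathbb Z)=0$. Being non-compact, it is contractible by the Hurewicz and Whitehead theorems.
\end{proof}

\begin{lemma}\label{ends}
Let $M_f$ be complete and non-compact.
\begin{enumerate}
\item Conditions \eqref{poinc} and \eqref{nonint} imply that all ends are non-$f$-parabolic.
\item If all ends of $M_f$ are non-$f$-parabolic, the same holds for every connected covering.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\varphi_j\to1$ in $L^2_{\rm loc}(\overline E)$ and $\int_E|\nabla\varphi_j|^2d\mu\to0$. Let $\chi$ be a cut-off supported in $E$ and equal to $1$ on $E$ outside a compact set. The functions $\chi\varphi_j$ have bounded energy. Hence \eqref{poinc} and Fatou's lemma give $\int\rho\chi^2d\mu<\infty$, against \eqref{nonint}.

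(2) Let $\varphi_j$ be such a sequence on an end $\tilde E$ of a covering. By Lemma \ref{top}(1), $\tilde E$ contains a component $\tilde U$ of the preimage of an end $U$ of $M$. On $\overline U$ set
\[
\bar\varphi_j(q)=\Big(\sum_{y\in p^{-1}(q)\cap\overline{\tilde U}}\varphi_j(y)^2\Big)^{1/2}.
\]
This function is Lipschitz with compact support. By the Cauchy--Schwarz inequality,
\[
\int_U|\nabla\bar\varphi_j|^2d\mu\leq\int_{\tilde U}|\nabla\varphi_j|^2d\mu\to0 .
\]
On the other hand $\liminf\int_B\bar\varphi_j^2d\mu\geq\mu(B)$ for a small ball $B\Subset U$. This contradicts \eqref{nonpar}.
\end{proof}

By the standard argument of \cite{FCS}, the inequality $Q\geq0$ is equivalent to the existence of $u>0$ with $\Delta_fu+au=0$. For any such $u$,
\begin{equation}\label{gs}
Q(\varphi)=\int_Mu^2|\nabla(\varphi/u)|^2d\mu\qquad\forall\varphi\in\Lip_c(M).
\end{equation}
In particular \eqref{spec} and \eqref{poinc} pass to coverings.

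Let $\omega$ be an $f$-harmonic $1$-form, that is, $d\omega=0$ and $\dv_f\omega^\sharp=0$, and put $w=|\omega|$. Bochner's formula $\frac12\Delta_fw^2=|\nabla\omega|^2+\Ric_f(\omega^\sharp,\omega^\sharp)$ and an integration by parts give, for $\eta\in\Lip_c(M)$,
\begin{equation}\label{boch}
Q(\eta w)+\int\eta^2\Big[\big(|\nabla\omega|^2-|\nabla w|^2\big)+\big(\Ric_f(\omega^\sharp,\omega^\sharp)+aw^2\big)\Big]d\mu=\int w^2|\nabla\eta|^2d\mu .
\end{equation}
Both terms in the square bracket are non-negative. Below, $\eta_R$ is a cut-off equal to $1$ on $B_R$, vanishing outside $B_{2R}$, and with $|\nabla\eta_R|\leq1/R$.

\begin{proof}[Proof of Theorem \ref{MainA}]
(1) Let $E_1,E_2$ be the two ends. Choose a smooth $\chi$ with $d\chi$ compactly supported, $\chi=1$ on $E_1$ and $\chi=0$ on $E_2$. Choose $\varphi_j\in C_c^\infty(M)$ such that $d\varphi_j$ converges to the orthogonal projection of $d\chi$ on the closure of $dC_c^\infty(M)$ in $L^2(\mu)$. By \eqref{nonpar}, $\varphi_j$ converges in $W^{1,2}_{\rm loc}$ to a function $\varphi$ which still satisfies \eqref{nonpar} on $E_1$ and $E_2$. The function $b=\chi-\varphi$ is $f$-harmonic and has finite energy. It is not constant: otherwise $d\varphi=0$ on $E_1\cup E_2$, so $\varphi=0$ there, and $b$ takes both values $0$ and $1$.

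Apply \eqref{boch} with $\omega=db$ and $\eta=\eta_R$, and let $R\to\infty$. We get
\begin{equation}\label{null}
Q(\eta_Rw)\to0,\qquad|\Hess\,b|=|\nabla w|,\qquad\Ric_f(\nabla b,\nabla b)=-aw^2 .
\end{equation}
By \eqref{gs}, $w$ is a positive constant multiple of $u$. The unit field $e=\nabla b/w$ satisfies $|\Hess\,b|^2=|\nabla w|^2+w^2|\nabla e|^2$, so it is parallel.

Let $N$ be a leaf of $e^\perp$. The flow of $e$ defines a local isometry $\Phi:\R\times N\to M$, which is a covering by completeness. The flow permutes the leaves and $b$ is constant on each leaf. Thus $b\circ\Phi=\beta(t)$ with $\beta'=w>0$, and $\Phi$ is injective. Since $M=\R\times N$ has two ends, $N$ is compact. The equation $\Delta_fb=0$ reads $\partial_tf=\beta''/\beta'$, so $f=f_1(t)+f_2(y)$ with $f_1=\log\beta'$. Finally \eqref{null} gives $a=-\Ric_f(e,e)=-f_1''$, and $w\in L^2(\mu)$ gives $\int e^{f_1}dt<\infty$.

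(2) Let $p:\tilde M\to M$ be a connected covering with more than one end. By Lemma \ref{ends}(2), part (1) applies to $\tilde M$. Its proof shows that the lift $u\circ p$ is a multiple of $w$, so it is square integrable. Hence $p$ has finite degree.

Let $\hat M$ be a finite regular covering of $M$ which covers $\tilde M$. Then $\hat M=\R\times\hat N$ with $\hat N$ compact. The only lines in $\hat M$ are the curves $\R\times\{y\}$, so every isometry has the form $(t,y)\mapsto(\pm t+c,\sigma(y))$. The deck group is finite, and therefore a subgroup $G_0$ of index at most two preserves $t$. The quotient $\hat M/G_0=\R\times(\hat N/G_0)$ is $M$ or a double covering of $M$. It has two non-$f$-parabolic ends, so (1) applies to it.

(3) If $\delta\geq1$, then \eqref{spec} holds with $a=\rho/\delta$, and Lemma \ref{ends}(1) allows us to use (2). If $\delta>1$, then $Q(\varphi)\geq(1-1/\delta)\int\rho\varphi^2d\mu$ on every covering. This is incompatible with \eqref{null}, so the product case cannot occur.
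\end{proof}

\section{Proof of the converse}\label{SecB}

\begin{proposition}\label{construct}
Let $M^m$ be an open manifold, $n\geq1$, and $\psi:M\to[1,\infty)$ a proper Morse function with all indices at most $m-n$. For every $0<\delta<n$ there are a complete metric and a weight $f=-\theta(\psi)$ satisfying $(\mathrm H_\delta)$.
\end{proposition}

\begin{proof}
Around the critical points $p$ choose a locally finite family of disjoint Morse charts, in which
\[
\psi=\psi(p)+\tfrac12(|y|^2-|z|^2),\qquad y\in\R^{n_p},\quad n_p\geq n .
\]
After shrinking the charts, take a complete metric which is Euclidean in each of them. Completeness is arranged by stretching the metric on the preimages of a divergent sequence of intervals of regular values.

Let $0\leq\chi_p\leq1$ be supported in the chart at $p$ and equal to $1$ on an open neighbourhood $O_p$ of $p$. Set $Y=\sum_p\chi_p\,y\cdot\partial_y$. Then $\langle Y,\nabla\psi\rangle\geq|Y|^2$ everywhere.

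Let $f=-\theta(\psi)$, where $\theta:[0,\infty)\to\R$ satisfies $\theta(0)=0$, $\theta'>0$ and $\theta''\geq0$. For a smooth vector field $Z$, expanding $\int|\nabla\varphi+\varphi Z|^2d\mu\geq0$ gives
\[
\int(\dv_fZ-|Z|^2)\varphi^2d\mu\leq\int|\nabla\varphi|^2d\mu .
\]
For $Z_1=\theta'Y$ and $Z_2=\frac12\theta'\nabla\psi$ we have
\[
\dv_fZ_1-|Z_1|^2\geq\theta'\dv Y,\qquad
\dv_fZ_2-|Z_2|^2\geq\tfrac12\theta'\Delta\psi+\tfrac14\theta'^2|\nabla\psi|^2 .
\]
Fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)n-\varepsilon m/2\geq\delta$. Taking a convex combination, we see that \eqref{poinc} holds for
\[
\rho=\theta'\Big((1-\varepsilon)\dv Y+\frac\varepsilon2\Delta\psi\Big)+\frac\varepsilon4\theta'^2|\nabla\psi|^2 .
\]
If $\ell$ denotes the largest eigenvalue of $\Hess\,\psi$, then
\[
\Ric_f\geq-a_0g,\qquad a_0=|\Ric|+\theta'\ell+\theta''|\nabla\psi|^2 .
\]
We require that
\begin{equation}\label{theta}
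\theta''\leq\frac{\varepsilon}{8\delta}\theta'^2,\qquad\theta'\geq L,
\end{equation}
where $L$ is a positive non-decreasing function to be chosen. This is possible for any $L$: put $1/\theta'(t)=\int_t^\infty\sigma$, where $\sigma>0$ is smooth and $\sigma(s)\leq\min\{\varepsilon/(8\delta),e^{-s}/L(s)\}$.

On $O_p$ we have $\Ric=0$, $\ell=1$, $\dv Y\geq n$ and $\Delta\psi\geq-m$. Hence
\[
\rho\geq\delta\theta'+\frac\varepsilon4\theta'^2|\nabla\psi|^2\geq\delta a_0\quad\text{on }O_p .
\]
Outside $\bigcup O_p$, properness of $\psi$ gives positive functions $c,C$, independent of $\theta$, with $c$ non-increasing and $C$ non-decreasing, such that
\[
\min\{\rho,\rho-\delta a_0\}\geq c(\psi)\theta'^2-C(\psi)(1+\theta') .
\]
So, for $L$ large enough, $\rho\geq1$ and $\rho\geq\delta a_0$ on all of $M$.

Finally, $\theta(t)\geq L(t-1)$ for $t\geq1$. The volumes of the unit balls meeting $\{\psi\leq t\}$ have a positive lower bound depending only on $t$. Enlarging $L$ once more, we may therefore assume that every unit ball has $f$-volume at least $1$. Each end contains infinitely many disjoint unit balls, and \eqref{nonint} follows.
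\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
Every open manifold has a proper Morse function, bounded below, with no local maxima; see \cite[\S1]{Ph}. So (1) and (2) are the cases $n=1$ and $n=2$ of Proposition \ref{construct}.

In (3), the implication (iv)$\Rightarrow$(i) follows from (2), (i)$\Rightarrow$(ii) from Theorem \ref{MainA}, and (ii)$\Rightarrow$(iii) from Lemma \ref{top}(2). The implication (iii)$\Rightarrow$(iv) is classical, and we recall why. For $m=2$, (iii) forces $W$ to be a disc.

For $m\geq5$ we use Wall's theorem \cite[Theorem 3]{Wa}: if $(W,\partial W)$ is $r$-connected and $r\leq m-4$, then $W$ is obtained from a collar of $\partial W$ by attaching handles of index greater than $r$. We take $r=1$ and pass to the dual decomposition.

Let $m=3$. If $\pi_1(\partial W)\to\pi_1(W)$ is also injective, then so is $H_1(\partial W;\mathbb Z_2)\to H_1(W;\mathbb Z_2)$. By duality the kernel of the latter map has half the dimension of its domain, so $\partial W=S^2$. Then $W$ is simply connected, and it is a ball by Perelman's solution of the Poincar\'e conjecture \cite{MT}.

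Otherwise the loop theorem gives a compressing disc $D$. Each piece $W'$ obtained by cutting along $D$ has connected boundary. Indeed, if not, the mod $2$ intersection number with $D$ would be a non-zero homomorphism on $\pi_1(W)$ vanishing on $\pi_1(\partial W)$. Collapsing the other piece to a point, or the $1$-handle dual to $D$ onto an arc in $\partial W'$, gives a map $(W,\partial W)\to(W',\partial W')$ which is onto on $\pi_1(W')$. Hence $W'$ satisfies (iii). Since $\chi(\partial W')>\chi(\partial W)$, induction shows that $W$ is a handlebody, possibly non-orientable.
\end{proof}

\section{Proof of the first order structure theorem}\label{SecC}

\begin{proof}[Proof of Theorem \ref{MainC}]
Let $\Phi_t$ be the flow of $\nabla\psi$, let $\ell$ be the largest eigenvalue of $\Hess\,\psi$, and set
\[
c=\inf\Delta_f\psi>0,\qquad q=\Delta_f\psi-\ell\geq0 .
\]
For $t\geq0$ we have
\begin{equation}\label{jac}
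\Phi_t^*\mu=\exp\Big(\int_0^t\Delta_f\psi\circ\Phi_s\,ds\Big)\mu,\qquad
\|d\Phi_t\|_{\rm op}\leq\exp\Big(\int_0^t\ell\circ\Phi_s\,ds\Big).
\end{equation}
Choose a smooth $v_0$ with $dv_0$ compactly supported, equal to $1$ on one end and to $0$ on another. Put $v_t=v_0\circ\Phi_t$.

\emph{Step 1: $v_t$ has a non-constant limit.} Since $\partial_tv_t=\langle\nabla v_0,\nabla\psi\rangle\circ\Phi_t$, \eqref{jac} gives
\[
\|\partial_tv_t\|_{L^1(\mu)}\leq e^{-ct}\|\langle\nabla v_0,\nabla\psi\rangle\|_{L^1(\mu)} .
\]
Hence there is a function $v$ with $v-v_0\in L^1(\mu)$ and $\|v_t-v\|_{L^1(\mu)}\to0$. Both ends have infinite $f$-volume, so $v$ is not almost everywhere constant.

\emph{Step 2: $v$ is locally constant outside $\mathcal C=\{\nabla\psi=0,\ q=0\}$.} For continuous $0\leq\eta\leq1$, \eqref{jac} and a change of variables give
\begin{equation}\label{tv}
\int\eta|\nabla v_t|\,d\mu\leq\int\eta(\Phi_{-t}y)\exp\Big(-\int_0^tq(\Phi_{-s}y)\,ds\Big)|\nabla v_0|(y)\,d\mu(y).
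\end{equation}
Taking $\eta=1$ and using lower semicontinuity, we see that $v\in BV_{\rm loc}$ and that its weighted total variation is finite.

Now let $\eta$ have compact support in $M\setminus\mathcal C$. We claim that the integrand on the right of \eqref{tv} tends to zero for every $y$. If it does not, then $\int_0^\infty q(\Phi_{-s}y)ds<\infty$, and $\Phi_{-t_j}y\to z\in\operatorname{supp}\eta$ for some $t_j\to\infty$. The function $\psi$ decreases to $\psi(z)$ along the backward orbit, so $\int_0^\infty|\nabla\psi|^2(\Phi_{-s}y)ds<\infty$ as well. Therefore
\[
\int_0^1(q+|\nabla\psi|^2)(\Phi_{-s}z)\,ds=\lim_j\int_{t_j}^{t_j+1}(q+|\nabla\psi|^2)(\Phi_{-s}y)\,ds=0 .
\]
Thus $z\in\mathcal C$, a contradiction. By dominated convergence, the distributional gradient $Dv$ vanishes on $M\setminus\mathcal C$.

\emph{Step 3: the support $S$ of $Dv$ is a smooth hypersurface.} The set $S$ is closed, non-empty and contained in $\mathcal C$. Let $z\in S$. Since $\ell(z)=\Delta_f\psi(z)>0$, there is a local vector field $X$ with $\Hess\,\psi(X,X)>0$ at $z$. Near $z$, the set $T=\{X\psi=0\}$ is then a smooth hypersurface containing $\mathcal C$. It divides a small neighbourhood of $z$ into two connected parts, and $v$ is constant on each of them. The two constants differ because $z\in S$.

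So $S=T$ near $z$, and the size of the jump of $v$ across $S$ is locally constant and non-zero. As the total variation is finite, each component of $S$ has finite $f$-area. We replace $S$ by one of its components.

\emph{Step 4: $S$ is $f$-minimal.} Since $\nabla\psi=0$ along $S$, the Hessian of $\psi$ annihilates $TS$. Thus $\Hess\,\psi=\alpha\,\xi^\flat\otimes\xi^\flat$ on $S$, with $\alpha=\Delta_f\psi>0$. In local Fermi coordinates $(s,y)$ about $S$ we have $\psi=\text{const}+\frac12\alpha(y)s^2+O(s^3)$, and tangential derivatives of $\psi$ are $O(s^2)$. Consequently
\[
0\leq\Delta_f\psi-\Hess\,\psi(\partial_s,\partial_s)=\alpha\,s\,(\Delta_fs)|_S+O(s^2).
\]
As $s$ takes both signs, $\Delta_fs=0$ on $S$. This says that the weighted mean curvature of $S$ vanishes.
\end{proof}

\section{Sharp topological rigidity of translators}\label{SecT}

We shall use the monotonicity formula in the following form. Let $x:P^n\to\R^{m+1}$ be a complete immersion whose mean curvature vector has length at most $L$ on the intrinsic ball $B_r(p)$. Then
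\begin{equation}\label{mono}
\vol B_r(p)\geq\omega_ne^{-Lr}r^n ,
\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball. Indeed, integrating $\frac12\Delta|x-x(p)|^2\geq n-Ls$ over $B_s(p)$ gives $(n-Ls)V(s)\leq sV'(s)$ for $V(s)=\vol B_s(p)$ and almost every $s<r$.

On a translator put $h=x_{m+1}$, $x'=(x_1,\dots,x_m)$ and $f=-h$. The soliton equation and the Gauss equation give
\begin{equation}\label{idT}
\begin{gathered}
|\nabla h|^2=1-H^2,\qquad\Hess\,h=HA,\qquad\Ric_f=-A^2,\\
\Delta_fx'=0,\qquad\Delta_{\lambda f}h=1+(\lambda-1)(1-H^2).
\end{gathered}
\end{equation}
Moreover $\Delta_fe^{-h/2}=-\frac14(1+H^2)e^{-h/2}$, so \eqref{poinc} holds with $\rho=\frac14(1+H^2)$, as observed in \cite[Theorem 1.3(a)]{IR}. The case $\lambda=1$ of the next lemma is \cite[Theorem 1.3(b)]{IR}. We need all $\lambda\geq1$, and we argue differently.

\begin{lemma}\label{volT}
For every $\lambda\geq1$, each end of a complete translator has infinite measure with respect to $d\mu_\lambda=e^{\lambda h}d\vol$.
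\end{lemma}

\begin{proof}
Suppose that $\mu_\lambda(E)<\infty$. Since $\Delta_{\lambda f}h\geq1$ and $|\nabla h|\leq1$, every non-negative $\chi\in\Lip_c(\Sigma)$ satisfies
\[
\int\chi\,d\mu_\lambda\leq\int|\nabla\chi|\,d\mu_\lambda .
\]
Multiplying by $\eta_R$, we extend this inequality to bounded non-negative Lipschitz functions supported in $E$. Let $d$ be the intrinsic distance from a fixed point. Let $\chi_0$ be a cut-off supported in $E$ and equal to $1$ on $E$ outside a compact set. Taking $\chi=\chi_0e^{\min\{d,T\}/2}$ and letting $T\to\infty$, we obtain
\[
\int_Ee^{d/2+\lambda h}d\vol<\infty .
\]
The exponent is Lipschitz, and by \eqref{mono} all unit balls have volume at least $\omega_m/e$. Hence $d/2+\lambda h$ is bounded above on $E$. It follows that $h\to-\infty$ at infinity in $E$, and that $|x'|^2\leq C(1+h^2)$ there.

For $\varepsilon\geq0$ consider
\[
F_\varepsilon=|x'|^2-2(m-1)h-\varepsilon e^{-h}.
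\]
By \eqref{idT}, $\Delta_f|x'|^2=2(m-|\nabla h|^2)$, and so $\Delta_fF_\varepsilon=(2+\varepsilon e^{-h})H^2\geq0$. If $\varepsilon>0$, then $F_\varepsilon\to-\infty$ at infinity in $E$. The maximum principle gives $F_\varepsilon\leq\max_{\partial E}F_0$ on $E$. Letting $\varepsilon\to0$, we find that $-2(m-1)h$ is bounded above on $E$. This is a contradiction, since $m\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmT}]
(a) By \eqref{idT} and stability, \eqref{spec} holds with $a=\|A\|^2$. By Lemmas \ref{volT} and \ref{ends}(1), all ends are non-$f$-parabolic. Suppose that $\Sigma$ is not totally one-ended. Then Theorem \ref{MainA}(2) gives a covering $\R\times N$, with $N$ compact, on which $|A\partial_t|^2=\|A\|^2$. So $A$ vanishes on $TN$. A slice $\{t\}\times N$ is then a compact totally geodesic submanifold of $\R^{m+1}$ of positive dimension, which is impossible.

(b) Every covering of $\Sigma$ is again a complete translator satisfying (b), so it suffices to show that $\Sigma$ has one end. Take the weight $\lambda f$ with $\lambda=1+\Lambda$, and take $\psi=h$. By \eqref{idT}, condition (b) says precisely that $\Hess\,h\leq(\Delta_{\lambda f}h)g$. Also $\Delta_{\lambda f}h\geq1$, and $\nabla h$ is bounded, hence complete. By Lemma \ref{volT}, Theorem \ref{MainC} applies.

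If $\Sigma$ had more than one end, we would obtain a connected complete hypersurface $S\subset\Sigma$ as in that theorem. Since $\nabla h=0$ along $S$, the weight is constant on $S$ and its gradient vanishes there. Hence $S$ has finite area and is minimal in $\Sigma$. Moreover $H^2=1$ along $S$, and $HA=\Hess\,h$ vanishes on $TS$. Thus $S$ is a complete minimal submanifold of $\R^{m+1}$ of finite volume. This contradicts \eqref{mono} with $L=0$ and $r\to\infty$.

Since $|H|\leq1$, the bound $\|A\|\leq1$ implies (b) with $\Lambda=0$.

For optimality we use the winglike translators of \cite{CSS}. Rotate a unit speed curve $(r(s),z(s))$ about the $x_{m+1}$-axis, where $r'=\cos\vartheta$ and $z'=\sin\vartheta$. The principal curvatures are $\vartheta'$ and, with multiplicity $m-1$, $\sin\vartheta/r$. The translator equation is
\[
\vartheta'=\cos\vartheta-(m-1)\frac{\sin\vartheta}{r}.
\]
Start from $(r,z,\vartheta)=(R,0,\pi/2)$. The right-hand side is negative at $\vartheta=\pi/2$, and positive at $\vartheta=0$ and at $\vartheta=3\pi/2$. Therefore $\vartheta\in(0,\pi/2)$ for $s>0$ and $\vartheta\in(\pi/2,3\pi/2)$ for $s<0$. So $r\geq R$ and the solution exists for all $s$. It gives a complete translator diffeomorphic to $\R\times S^{m-1}$, on which
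\[
\|A\|^2=\Big(H-(m-1)\frac{\sin\vartheta}{r}\Big)^2+(m-1)\frac{\sin^2\vartheta}{r^2}\leq H^2+\frac{2(m-1)}{R}+\frac{m(m-1)}{R^2}.
\]
It remains to take $R$ large and to note that $H^2\leq(1+H^2)/2\leq1$.
\end{proof}

\begin{remark}
If $A$ is bounded, condition (b) holds as soon as $Hk_i\leq1$ on the set $\{H^2>1-\varepsilon\}$ for some $\varepsilon>0$. Only the points with almost horizontal tangent space then matter.
\end{remark}

\begin{proof}[Proof of Corollary \ref{Cor3}]
Asphericity follows from Theorem \ref{ThmT}(a) and Lemma \ref{top}(3). Two-sided hypersurfaces of $\R^4$ are orientable, so Theorem \ref{MainB}(3) gives the ``only if'' part.

Conversely, for every $j\geq0$ there is a complete immersed minimal surface $N\subset\R^3$ of finite total curvature, with genus zero and $j+1$ ends: the plane, the catenoid, or a Jorge--Meeks surface \cite{JM}. Its curvature is bounded, so after a dilation $\|A\|^2\leq1/4$. Then $N\times\R$ is a translator, and it is $f$-stable because \eqref{poinc} holds with $\rho=1/4$. It is diffeomorphic to the interior of the orientable handlebody of genus $j$.
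\end{proof}

\section{Sharp topological rigidity of self-expanders}\label{SecE}

On a self-expander put $\psi=|x|^2/2$ and $f=-\psi$. Then
\begin{equation}\label{idE}
H^2+|\nabla\psi|^2=|x|^2,\qquad\Hess\,\psi=g+HA,\qquad\Delta_f\psi=m+|x|^2 .
\end{equation}
The following lemma removes the properness assumption from \cite[Theorem 1.4(b)]{IR}.

\begin{lemma}\label{volE}
Every end of a complete self-expander has infinite $f$-volume.
\end{lemma}

\begin{proof}
Let $p\in\Sigma$, $\tau=|x(p)|$ and $r=1/(1+\tau)$. On $B_r(p)$ we have $|H|\leq|x|\leq1+\tau$ and $|x|^2\geq\tau^2-2$. By \eqref{mono},
\[
\mu(B_1(p))\geq\omega_me^{-2}e^{\tau^2/2}(1+\tau)^{-m},
\]
and the right-hand side has a positive lower bound depending only on $m$. Every end contains infinitely many disjoint unit balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmE}]
Assume first that $Hk_i<m-1+|x|^2$ for all $i$. By \eqref{idE}, this means $\Hess\,\psi<(\Delta_f\psi)g$. The field $\nabla\psi$ grows at most linearly in the intrinsic distance, so it is complete. The strict inequality excludes the hypersurface $S$ of Theorem \ref{MainC}. Using Lemma \ref{volE}, we conclude that $\Sigma$ has one end. The same argument applies to every covering of $\Sigma$.

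Now assume that $\Scal\geq-2(m-1)$. Fix $i$ and let $\sigma=H-k_i$. By the Gauss equation and the Cauchy--Schwarz inequality,
\[
\Scal=H^2-\|A\|^2\leq H^2-(H-\sigma)^2-\frac{\sigma^2}{m-1}=2H\sigma-\frac{m}{m-1}\sigma^2 .
\]
Hence
\[
m-1+H^2-Hk_i=m-1+H\sigma\geq\frac{m}{2(m-1)}\sigma^2 .
\]
The left-hand side is therefore positive if $\sigma\neq0$, and it equals $m-1$ if $\sigma=0$. Since $H^2\leq|x|^2$, we are in the previous case.

For optimality we use the rotational self-expanders with a neck considered in \cite{AIC,He}. In the notation of Section \ref{SecT}, the equation is
\[
\vartheta'+(m-1)\frac{\sin\vartheta}{r}=H=z\cos\vartheta-r\sin\vartheta .
\]
The solution starting from $(R,0,\pi/2)$ is symmetric under $(s,z,\vartheta)\mapsto(-s,-z,\pi-\vartheta)$. We have $\vartheta'<0$ when $\vartheta=\pi/2$. At a first positive zero of $\vartheta$ we would have $\vartheta'=z>0$, which is impossible. So for $s>0$ we have $\vartheta\in(0,\pi/2)$, both $r$ and $z$ increase, and $r+z\geq R+s$. The solution exists for all $s$ and defines a properly embedded $\R\times S^{m-1}$.

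Put $\kappa=\sin\vartheta/r$. Then $|\kappa|\leq1/R$, and $H\kappa\geq-\sin^2\vartheta\geq-1$. Thus
\[
\Scal=2(m-1)H\kappa-m(m-1)\kappa^2\geq-2(m-1)-\frac{m(m-1)}{R^2},
\]
and it suffices to take $R$ large.
\end{proof}

\appendix
\section{A note about manifolds of infinite topological type}

We show that the finite type assumption cannot be dropped from Theorem \ref{MainB}(3). The obstruction is the finite dimensionality of the space of square integrable harmonic forms when the spectral bound holds outside a compact set; compare \cite{PRS}.

\begin{proposition}
There is a totally one-ended open $3$-manifold which carries no metric and weight satisfying $(\mathrm H_\delta)$ with $\delta>1$.
\end{proposition}

\begin{proof}
Let $M=\bigcup_{i\geq0}T_i$ be an increasing union of solid tori, where $T_i\subset\operatorname{int}T_{i+1}$ is a tubular neighbourhood of the core of $T_{i+1}$ with a small trefoil knot tied in it. The inclusions are homotopy equivalences, $M\setminus T_i$ is connected, and $\pi_1(\partial T_i)\to\pi_1(M)$ is onto. By Lemma \ref{top}(2), $M$ is totally one-ended. Suppose that it satisfies $(\mathrm H_\delta)$ with $\delta>1$.

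The group $H_1(M\setminus\operatorname{int}T_0)$ is freely generated by the meridian and a longitude of $T_0$. Take the six-fold cyclic covering which sends them to $1$ and $0$ in $\mathbb Z_6$. Close its boundary with a solid torus, and extend the lifted metric and weight smoothly. We obtain a complete weighted $3$-manifold $M'$.

Each shell $T_{i+1}\setminus T_i$ contains a trefoil exterior whose meridian is homologous to that of $T_0$. The trefoil is fibred, with fibre a punctured torus $F$ and monodromy of order six. So this exterior lifts to $F\times S^1$, which contains a closed torus and a loop meeting it transversally once. Hence on $M'$ there are compactly supported closed $1$-forms $\alpha_i$ and loops $\gamma_j$ with $\int_{\gamma_j}\alpha_i=\delta_{ij}$. Projecting the $\alpha_i$ onto the orthogonal complement of $dC_c^\infty(M')$ does not change their periods. Therefore the space $\mathcal H$ of $f$-harmonic $1$-forms in $L^2(M',\mu)$ has infinite dimension.

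On the other hand, outside a compact set of $M'$ we have $\Ric_f\geq-ag$ with $a=\rho/\delta$, and \eqref{poinc} holds for test functions supported there. Let $\chi$ vanish near this compact set and equal $1$ outside a larger compact domain $K$. Applying \eqref{boch} with $\eta=\chi\eta_R$ and letting $R\to\infty$, we get
\[
\Big(1-\frac1\delta\Big)\int\rho\chi^2|\omega|^2d\mu\leq\int_K|\nabla\chi|^2|\omega|^2d\mu\qquad\forall\omega\in\mathcal H .
\]
So $\|\omega\|_{L^2(K)}$ is a norm on $\mathcal H$, and it controls the $L^2$ norm on a neighbourhood of $K$. By interior elliptic estimates its unit ball is precompact. Thus $\mathcal H$ has finite dimension, a contradiction.
\end{proof}

\begin{thebibliography}{CMMR}

\bibitem[AIC]{AIC} S. Angenent, T. Ilmanen and D. L. Chopp, \emph{A computed example of nonuniqueness of mean curvature flow in $\R^3$}, Comm. Partial Differential Equations \textbf{20} (1995), 1937--1958.

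\bibitem[APX]{APX} G. Antonelli, M. Pozzetta and K. Xu, \emph{A sharp spectral splitting theorem}, preprint (2024).

\bibitem[CMMR]{CMMR} G. Catino, L. Mari, P. Mastrolia and A. Roncoroni, \emph{Criticality, splitting theorems under spectral Ricci bounds and the topology of stable minimal hypersurfaces}, arXiv:2412.12631.

\bibitem[CSS]{CSS} J. Clutterbuck, O. C. Schn\"urer and F. Schulze, \emph{Stability of translating solutions to mean curvature flow}, Calc. Var. Partial Differential Equations \textbf{29} (2007), 281--293.

\bibitem[CMW]{CMW} C. Connell, D. B. McReynolds and S. Wang, \emph{The natural flow and the critical exponent}, preprint (2023).

\bibitem[FCS]{FCS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

\bibitem[He]{He} S. Helmensdorfer, \emph{A model for the behavior of fluid droplets based on mean curvature flow}, SIAM J. Math. Anal. \textbf{44} (2012).

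\bibitem[IR]{IR} D. Impera and M. Rimoldi, \emph{Poincar\'e inequality and topological rigidity of translators and self-expanders for the mean curvature flow}, J. Geom. Anal. \textbf{34} (2024), no.~263. Theorem numbers refer to arXiv:2310.12722.

\bibitem[JM]{JM} L. P. Jorge and W. H. Meeks III, \emph{The topology of complete minimal surfaces of finite total Gaussian curvature}, Topology \textbf{22} (1983), 203--221.

\bibitem[LM]{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Embedding and surrounding with positive mean curvature}, Invent. Math. \textbf{77} (1984), 399--419.

\bibitem[LS]{LS} H. B. Lawson and J. Simons, \emph{On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. \textbf{98} (1973), 427--450.

\bibitem[LT]{LT} P. Li and L.-F. Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. \textbf{35} (1992), 359--383.

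\bibitem[LW]{LW} P. Li and J. Wang, \emph{Weighted Poincar\'e inequality and rigidity of complete manifolds}, Ann. Sci. \'Ecole Norm. Sup. \textbf{39} (2006), 921--982.

\bibitem[MT]{MT} J. Morgan and G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monographs 3, AMS, 2007.

\bibitem[Ph]{Ph} A. Phillips, \emph{Submersions of open manifolds}, Topology \textbf{6} (1967), 171--206.

\bibitem[PRS]{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Vanishing and finiteness results in geometric analysis}, Progr. Math. 266, Birkh\"auser, 2008.

\bibitem[SS]{SS} Z. Shen and C. Sormani, \emph{The codimension one homology of a complete manifold with nonnegative Ricci curvature}, Amer. J. Math. \textbf{123} (2001), 515--524.

\bibitem[So]{So} C. Sormani, \emph{On loops representing elements of the fundamental group of a complete manifold with nonnegative Ricci curvature}, Indiana Univ. Math. J. \textbf{50} (2001), 1867--1883.

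\bibitem[V1]{V1} M. Vieira, \emph{Harmonic forms on manifolds with non-negative Bakry-\'Emery-Ricci curvature}, arXiv:1309.7648.

\bibitem[V2]{V2} M. Vieira, \emph{Vanishing theorems for $L^2$ harmonic forms on complete Riemannian manifolds}, arXiv:1407.0236.

\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Geometrical connectivity. I}, J. London Math. Soc. (2) \textbf{3} (1971), 597--604.

\bibitem[Wi]{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\bibitem[Wu]{Wu} J.-Y. Wu, \emph{Spectral comparison and splitting theorems for the infinity-Bakry-Emery Ricci curvature}, arXiv:2509.23182.

\bibitem[Y]{Y} W.-H. Yeung, \emph{A spectral splitting theorem for the $N$-Bakry \'Emery Ricci tensor}, arXiv:2504.14962.

\bibitem[ZZ]{ZZ} J. Zhou and P. Zhu, \emph{$L^p_f$ harmonic $1$-forms on complete non-compact smooth metric measure spaces}, arXiv:2005.06124.

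\end{thebibliography}

\end{document}
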